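\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\prob}{\mathbb P}
\newcommand{\expec}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}{\operatorname{def}}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\un}{\operatorname{un}}

\title{Metastability of the Ising model on random regular graphs in an arbitrary external field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Glauber dynamics for the Ising model on a random $r$-regular graph with $n$ vertices, as the inverse temperature $\beta$ tends to infinity. For a small field $h$, Dommers showed that the passage from all minus to all plus takes time $\exp(\beta(r/2+O(\sqrt r))n)$. We determine the exponent up to absolute constant factors for every $r\ge3$ and every $0<h<r-2$, which is the whole range in which it grows with $n$. We find its exact asymptotics when $r-h\to\infty$, when $r\to\infty$ and $r-h$ has an irrational limit, and when $\delta=r-2-h\downarrow0$. In the last case the coefficient of $\beta n$ is asymptotic to
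\[
\frac{j_0J_1(j_0)\,r}{4(r-2)^2\log(r-1)}\;\delta^4\,(r-1)^{-2/\delta},
\]
uniformly in $r\ge3$, where $j_0$ is the first positive zero of the Bessel function $J_0$.
\end{abstract}

\paragraph{Keywords} Metastability, Ising model, random regular graphs, energy barrier

\paragraph{Mathematics Subject Classification} 60K35, 82C20, 05C80

\section{Introduction}

A cold Ising ferromagnet in a positive field prefers the configuration $\boxplus$ in which all spins are $+1$. Glauber dynamics started from the opposite configuration $\boxminus$ nevertheless needs a long time to get there, because it must cross an energy barrier. The pathwise approach to metastability \cite{CGOV,MNOS} expresses this time, as the temperature tends to zero, through the heights of the barriers in the energy landscape. The difficulty is to compute these heights. On the square lattice the barrier is the energy of a droplet of bounded size \cite{NS}. On a sparse random graph it is typically proportional to the number $n$ of vertices.

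Dommers \cite{Dom} began the rigorous study of this problem on random $r$-regular graphs. For $0<h<C_0\sqrt r$, with $C_0$ small, he placed the barrier between $(r/2-C_1\sqrt r)n$ and $(r/2+C_2\sqrt r)n$. Dommers, den Hollander, Jovanovski and Nardi \cite{DHJN} gave bounds for general degree sequences. Both papers obtain their lower bound from the isoperimetry of sets containing half of the graph. For regular graphs the resulting bounds agree to leading order only if $r\to\infty$ and $h=o(r)$, and the lower bound is void for $h\ge r/2$. Related results concern a fixed temperature \cite{CHK} and long-range interactions \cite{Jac}.

Here we treat all degrees and all fields. Theorem~\ref{thm-order} gives one formula for the barrier that is correct up to absolute constants. Theorem~\ref{thm-sharp} gives exact asymptotics. It shows in particular that, for each fixed degree, the barrier per vertex vanishes at $h=r-2$ with an essential singularity, and it identifies the prefactor.

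Our lower bounds count nested sequences of droplets. For the upper bounds we let a droplet grow by absorbing trees. The energy that a tree can supply obeys a truncated form of the recursion of Derrida and Retaux \cite{DR}. The Bessel function enters as the stationary solution of its continuum limit, which is known from \cite{DR,CDDS}.

The problem is also related to smallest contagious sets in bootstrap percolation with an integer threshold $k$. In a random graph of large degree $r$ these have size of order $nr^{-k/(k-1)}/\log r$; see Feige, Krivelevich and Reichman \cite{FKR} and the predictions of Guggiola and Semerjian \cite{GS}. Our barrier has this order when $h=r-2k$. The two-stage growth profile that we use for $r-h\to\infty$ is analogous to the least-cost trajectory of Angel and Kolesnik \cite{AK}.

\section{Model definitions and preliminary results}

\subsection{Random regular graphs}

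Let $G_n$ be a uniform simple $r$-regular graph on $[n]$, with $r\ge3$ and $N=rn$ even. An event holds \emph{with high probability} (whp) if its probability tends to one as $n\to\infty$, all other parameters being fixed. For $A\subseteq[n]$, let $e(A)$ be the number of edges inside $A$ and $\partial A$ the set of edges leaving $A$.

We compute in the configuration model, a uniform pairing of $N$ half-edges. It is simple with probability bounded away from zero, so statements that hold whp carry over to $G_n$. Any $j$ disjoint pairs of half-edges within a set of $s$ vertices are all present with probability at most $(N-rs)^{-j}$. By expanding the product, for numbers $\rho_{ab}\ge1$ indexed by the pairs within such a set,
\begin{equation}\label{eq-mgf}
\expec\prod_{ab\text{ present}}\rho_{ab}\le\exp\Big(\sum_{ab}\frac{\rho_{ab}-1}{N-rs}\Big).
\end{equation}
Put $I(z)=z-1-\log z$. Optimizing over a constant $\rho$ gives, for $|A|=s$,
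\begin{equation}\label{eq-chernoff}
\prob[e(A)\ge x]\le\e^{-xI(\mu/x)}\qquad\text{if }x\ge\mu=\frac{rs^2}{2(n-s)}.
\end{equation}

\begin{lemma}[Expansion and short cycles]\label{lem-exp}\
\begin{enumerate}
\item[(i)] Whp, $|\partial A|\ge(r-2\sqrt{r-0.9})|A||A^c|/n$ for all $A$. The first factor is at least $r/30$.
\item[(ii)] For every $\eps>0$ there is $\alpha_1\in(0,1/2)$, independent of $r$, such that whp $|\partial A|\ge(1-\eps)(r-2)|A|$ whenever $|A|\le\alpha_1n$.
\item[(iii)] For fixed $R$ and $\eps>0$, the probability that there are $\eps n$ vertex-disjoint cycles of length at most $R$ decays faster than exponentially in $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
For every $\eps>0$ the second adjacency eigenvalue is whp at most $2\sqrt{r-1}+\eps$ \cite{Fri}. This gives (i). A set of size $s=\alpha n$ violating (ii) has $e(A)\ge(1+\eps r/6)s$. By \eqref{eq-chernoff}, the expected number of such sets is at most $[(\e/\alpha)(6\e\alpha/\eps)^{1+\eps/2}]^s$. For small $\alpha_1$ the sum over $s\le\alpha_1n$ tends to zero. For (iii), the expected number of collections of $j$ such cycles is at most $C(r,R)^n/j!$.
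\end{proof}

We need two standard inequalities.

\begin{proposition}[Janson \cite{Jan}]\label{prop-janson}
Mark the elements of a finite set independently with probability $p$. Let $\mathbf S$ be a random subset of fixed positive size, and put
\[
\phi(S)=\prob[S\subseteq\mathbf S],\qquad\|\phi\|^2=\sum_{S\ne\varnothing}\phi(S)^2p^{-|S|}.
\]
The probability that no possible value of $\mathbf S$ is completely marked is at most $\exp(-1/(2\|\phi\|^2))$.
\end{proposition}

This is the bound $\exp(-\mu^2/(2\overline\Delta))$, applied to a list in which each set is repeated in proportion to its probability. For such a list $\overline\Delta/\mu^2\le\|\phi\|^2$.

\begin{proposition}[Talagrand {\cite[Theorem 5.1]{Tal}}]\label{prop-tal}
Let $\mathcal A,\mathcal B$ be sets of permutations of a finite set. Suppose that each $\pi\in\mathcal B$ has a set of at most $q$ positions on which every $\pi'\in\mathcal A$ differs from $\pi$ at least $t$ times. Then $\prob[\mathcal A]\prob[\mathcal B]\le\e^{-t^2/(16q)}$ under the uniform measure.
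\end{proposition}

\subsection{Ising model, dynamics and metastability}

For $h>0$, the energy of $\sigma\in\{-1,+1\}^n$ is
\[
H(\sigma)=-\sum_{ij\in E(G_n)}\sigma_i\sigma_j-h\sum_i\sigma_i .
\]
In each step the dynamics proposes to flip a uniformly chosen spin. It accepts with probability $\min\{1,\e^{-\beta\Delta H}\}$, where $\Delta H$ is the change of energy. We write $\prob_\sigma$ for its law started from $\sigma$ and $\tau_\boxplus$ for the hitting time of $\boxplus$. The \emph{stability level} of $\sigma\ne\boxplus$ is the least rise in energy that allows a path of single flips to reach an energy below $H(\sigma)$. The \emph{metastable states} are those with the largest stability level.

Put
\[
\theta=\frac{r-h}2,\qquad\lambda=\theta-1,\qquad f(A)=\theta|A|-e(A).
\]
The configuration whose plus spins form the set $A$ has energy $H(\boxminus)+4f(A)$. The function $f$ is submodular:
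\begin{equation}\label{eq-sub}
f(A\cup U)+f(A\cap U)\le f(A)+f(U).
\end{equation}
Let $W(A)$ be the least $w$ such that a path of single flips leads from $A$ to $[n]$ with $f\le f(A)+w$ throughout. Put
\[
W=W(\varnothing),\qquad W^+=\max_AW(A).
\]
Then $4W$ is the communication height between $\boxminus$ and $\boxplus$, measured from $H(\boxminus)$, and $4W^+$ bounds all stability levels. Hence \cite[Proposition 2.4]{Dom}, which rests on \cite{MNOS}, gives the following.

\begin{proposition}[Metastable time]\label{prop-time}
If $\sigma$ is $\boxminus$ or a metastable state, then for every $\eps>0$,
\[
\lim_{\beta\to\infty}\prob_\sigma\big[\e^{\beta(4W-\eps)}<\tau_\boxplus<\e^{\beta(4W^++\eps)}\big]=1.
\]
\end{proposition}

We therefore study two conditions on a number $a$:
\begin{description}
\item[Condition (1)] $4W\ge an$ whp;
\item[Condition (2)] $4W^+\le an$ whp.
\end{description}
Let $\gamma_-(r,h)$ be the supremum of the $a$ that satisfy Condition (1), and $\gamma_+(r,h)$ the infimum of those that satisfy Condition (2).

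If $h\ge r-2$, adding a neighbor to a set never increases $f$. On a connected graph we then have $4W=4W^+=2\max\{r-h,0\}$. From now on $0<h<r-2$, so that $\lambda>0$.

\subsection{Branches}

\begin{definition}[Branches]
A \emph{branch} $B$ is a finite plane rooted tree. Its nodes without children are \emph{leaves}, and its other nodes are \emph{vertices}. Suppose that it has $b$ leaves and $t$ vertices, and let $d_v$ be the number of children of $v$. The \emph{flux} and the \emph{weight} of $B$ are
\[
x(B)=b-\lambda t,\qquad w_u(B)=u^b\prod_v\frac1{d_v!}.
\]
A \emph{sub-branch} consists of a node and all its descendants. A branch is \emph{admissible} if all its sub-branches have flux in $(0,1]$. Let $u_c(\lambda)$ be the radius of convergence in $u$ of $\sum_{B\text{ admissible}}w_u(B)$.
\end{definition}

The vertices will be vertices of $G_n$ outside a set $A$, and the leaves will be edges into $A$. If the root has one more edge into $A$, then adding the vertices of $B$ to $A$ lowers $f$ by at least $x(B)$.

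\section{Main results and discussion}

Recall that $\lambda=(r-2-h)/2$, and define
\[
\gamma(r,h)=\frac{\lambda^4\,(r-1)^{-1/\lambda}}{r\,(1+\lambda)\,(\lambda+\log(r-1))}.
\]

\begin{theorem}[Metastable time for all degrees and fields]\label{thm-order}
There are absolute constants $0<c<C<\infty$ such that $c\gamma<\gamma_-\le\gamma_+<C\gamma$ for all $r\ge3$ and $0<h<r-2$. Consequently, whp,
\[
\lim_{\beta\to\infty}\prob_\boxminus\big[\e^{c\beta\gamma(r,h)n}<\tau_\boxplus<\e^{C\beta\gamma(r,h)n}\big]=1,
\]
and likewise from every metastable state.
\end{theorem}

For the exact asymptotics, put
\[
\ell=\frac{\log(r-1)}\lambda,\qquad v_c=j_0J_1(j_0)=1.2484\ldots,
\]
where $j_0$ is the first positive zero of $J_0$. Define $z_1,z_0\in(0,1)$ by
\begin{equation}\label{eq-z}
z_1-1-\log z_1=\ell,\qquad z_0(1-\log z_0)=z_1(2-z_1).
\end{equation}

\begin{theorem}[Exact asymptotics]\label{thm-sharp}
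Consider any sequence of pairs $(r,h)$ with $r\ge3$ and $0<h<r-2$.
\begin{enumerate}
\item[(a)] If $\lambda\to0$, with $r$ fixed or not, then
\[
\gamma_-\sim\gamma_+\sim\frac{4v_c\,r\,\lambda^4}{(r-2)^2\log(r-1)}\,(r-1)^{-1/\lambda}.
\]
\item[(b)] If $r\to\infty$ and $\lambda$ tends to an irrational $\lambda_0$, then $0<u_c(\lambda_0)<\infty$ and
\[
\gamma_-\sim\gamma_+\sim\frac{4\lambda^2u_c(\lambda_0)}{r\log r}\,(r-1)^{-1/\lambda}.
\]
\item[(c)] If $\lambda\to\infty$, then $\gamma_-\sim\gamma_+\sim2\lambda^2z_0/r$.
\end{enumerate}
\end{theorem}

By Proposition~\ref{prop-time}, these expressions give $(\beta n)^{-1}\log\tau_\boxplus$ up to a factor $1+o(1)$. The limits are taken in the order $\beta$, $n$, $(r,h)$, as in \cite{Dom}.

For cubic graphs, (a) gives $(1.35\ldots)(1-h)^4\,4^{-1/(1-h)}$ as $h\uparrow1$. In (c) we have $z_0\to1$ exactly when $r-h\gg\log r$, and then the exponent is asymptotic to the mean-field value $(r-h)^2/(2r)$. For $h=O(\sqrt r)$, Proposition~\ref{prop-mf} below recovers the estimate $r/2+O(\sqrt r)$ of \cite{Dom}.

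Two cases are determined only up to the constants of Theorem~\ref{thm-order}. One is a fixed pair $(r,h)$. The other is $r\to\infty$ with $\lambda$ tending to a positive rational. There, trees of bounded size can have limiting flux exactly $0$ or $1$, and our exact estimates do not apply. We do not address the uniqueness of the metastable state.

\section{Proofs}

We use the abbreviations
\[
m=r-1,\qquad\eta=\e^{-\ell},\qquad u_0=\frac{\lambda^2}{\theta},
\qquad\text{so that}\quad m=\eta^{-\lambda},\quad\gamma=\frac{\lambda u_0\eta}{r(1+\ell)}.
\]
For a size $s$ we write $\alpha=s/n$. The symbols $o$, $O$ and $\sim$ refer to the sequence $(r,h)$. Statements involving them are made for all sufficiently late terms, and for each term $n$ is then taken large. The symbols $o_n$ and $O_n$ refer to $n\to\infty$ with $(r,h)$ fixed. We ignore the rounding of sizes that are linear in $n$.

\subsection{Elementary bounds}

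The first upper bound extends to all starting points the bound on $W$ obtained in \cite{DHJN} by flipping the spins in a fixed order.

\begin{proposition}[Mean-field bounds]\label{prop-mf}
We have $2\theta^2/r-\sqrt r\le\gamma_-\le\gamma_+\le2\theta^2/r$.
\end{proposition}
\begin{proof}
Since $2f(A)=|\partial A|-h|A|$, Lemma~\ref{lem-exp}(i) gives $f(A)\ge(\theta^2/(2r)-\sqrt r/4)n$ for $|A|=\theta n/r$. This is the lower bound.

Give the vertices independent uniform labels in $[0,1]$, and let $U_x$ be the set with labels at most $x$. For every $A$,
\[
\expec f(A\cup U_x)-f(A)=\theta x|A^c|-x|\partial A|-x^2e(A^c)\le|A^c|\Big(\theta x-\frac{rx^2}2\Big)\le\frac{\theta^2n}{2r}.
\]
The variance is $O_n(n)$. Chebyshev's inequality on a fine grid of values of $x$ gives $W(A)\le\theta^2n/(2r)+o_n(n)$, uniformly in $A$.
\end{proof}

The next lemma is the uncrossing argument of Bienstock and Seymour \cite{BS}.

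\begin{lemma}[Monotone paths]\label{lem-mono}
There is an ordering of $[n]$ all of whose initial segments have $f\le W$.
\end{lemma}
\begin{proof}
Consider sequences $\varnothing=A_0,\dots,A_R=[n]$ with $|A_{i+1}\setminus A_i|\le1$ and $f(A_i)\le W$, for a fixed $R$ for which one exists. Choose one that minimizes $\sum f(A_i)$ and, subject to this, $\sum|A_i|$. Replacing $A_{i+1}$ by $A_i\cup A_{i+1}$ preserves the condition on the steps, so $f(A_i\cup A_{i+1})\ge f(A_{i+1})$. By \eqref{eq-sub}, $f(A_i\cap A_{i+1})\le f(A_i)$. We may therefore replace $A_i$ by $A_i\cap A_{i+1}$, and minimality forces $A_i\subseteq A_{i+1}$.
\end{proof}

Fix $A_0\subseteq[n]$. Call $A\supseteq A_0$ an \emph{$A_0$-core} if every vertex of $A\setminus A_0$ has degree at least two in $A$. Its \emph{excess} is $e(A)-|A\setminus A_0|\ge0$. The $2$-core of a set is its largest subset that is a $\varnothing$-core.

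\begin{lemma}[Counting cores]\label{lem-count}
Let $\alpha\le\min\{\lambda,1/2\}$. The expected number of $A_0$-cores with $|A|\le s$, $|A\setminus A_0|=t$ and excess $k$ is at most
\[
2\,m^t\,\e^{3\lambda s}\,(11r\alpha/u_0)^k .
\]
\end{lemma}
\begin{proof}
There are at most $(\e n/t)^t$ choices of $A$. We have $\sum_{d\ge2}\binom rdx^d\le\binom r2x^2\e^{rx}$. So the $2(t+k)$ half-edges used inside $A$ can be chosen in at most $\binom r2^tx^{-2k}\e^{rxs}$ ways, for any $x>0$. They have at most $2(2(t+k)/\e)^{t+k}$ pairings, each present with probability at most $(N-rs)^{-t-k}$. Take $x=\mu/r$ with $\mu=\max\{\lambda,k/s\}$. Using $(1+k/t)^t\le\e^k$, the product is at most
\[
2m^t\e^{\mu s}\Big(\frac{2r(t+k)}{\mu^2n}\Big)^k(1-\alpha)^{-t-k}.
\]
Now use $\mu s\le\lambda s+k$, $(t+k)/\mu^2\le s/u_0$ and $(1-\alpha)^{-t-k}\le\e^{2\lambda s}2^k$.
\end{proof}

\subsection{Condition (1): lower bounds on the communication height}

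\begin{proposition}[Uniform lower bound]\label{prop-low}
We have $\gamma_-\ge\e^{-11}\gamma$.
\end{proposition}
\begin{proof}
Let $s=\e^{-11}u_0\eta n/r$ and $w=\lambda s/(2+2\ell)$. If $|A|=s$ and $f(A)\le w$, then the $2$-core of $A$ has excess $k\ge\lambda s-w\ge\lambda s/2$. Since $11r\alpha/u_0\le\e^{-8}\eta$, Lemma~\ref{lem-count} bounds the expected number of these cores, for each $t$ and $k$, by
\[
2\exp(3\lambda s+\ell w-4\lambda s)\le2\e^{-\lambda s/2}.
\]
Hence $W>w$ whp.
\end{proof}

For cases (a) and (b) we measure how far a branch is from being admissible. Put $\hat x=1$ at the leaves. At a vertex $v$ let
\[
y_v=\sum_{v'\text{ child of }v}\hat x_{v'}-\lambda,\qquad\hat x_v=\min\{1,\max\{0,y_v\}\}.
\]
Let $\hat x(B)$ be the value at the root, and put
\[
\ov(B)=\sum_v(y_v-1)^+,\qquad\un(B)=\sum_v(-y_v)^+,\qquad\df=\ov+\un .
\]
Then
\begin{equation}\label{eq-balance}
x(B)=\hat x(B)+\ov(B)-\un(B).
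\end{equation}

Define the \emph{gain} of a set $X$ of vertices of $B$ as the number of edges inside $X$, plus the number of leaves attached to $X$, minus $\theta|X|$. The maximal gain is $\ov(B)$. It becomes $\ov(B)+\hat x(B)$ if sets containing the root receive one extra unit. Both claims follow by induction. Indeed, if $\Sigma$ is the sum of $\ov$ over the children of the root $v$, then the best set without $v$ gains $\Sigma$, and the best set with $v$ gains $\Sigma+y_v-1$.

In case (b) we compute $\hat x$, $\ov$ and $\un$ with $\lambda_0$ in place of $\lambda$. The identities above then hold with an error $o(1)$ per vertex. The next lemma is proved in Appendix~\ref{apx}.

\begin{lemma}[Subcritical weights]\label{lem-sub}
In case (a) let $u=v\lambda^2$ with a fixed $0<v<v_c$. In case (b) fix $0<u<u_c(\lambda_0)$. There are numbers $\eps_L$, tending to zero as $L\to\infty$, such that for every large fixed $L$, eventually,
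\[
\sum_Bw_u(B)\e^{-L\df(B)}<\infty,\qquad\sum_Bw_u(B)\e^{-L(\df(B)+\hat x(B))}\le\eps_L\lambda .
\]
The sums run over all branches with at least one vertex.
\end{lemma}

\begin{proposition}[Lower bound in cases (a) and (b)]\label{prop-lowab}
For $u$ as in Lemma~\ref{lem-sub},
\[
\gamma_-\ge(4-o(1))\frac{r\lambda u\eta}{(r-2)^2\ell}.
\]
\end{proposition}
\begin{proof}
Let $s=ru\eta n/(r-2)^2$ and $k_*=\lambda s$. Here $\ell\to\infty$, $r\alpha=O(u_0\eta)$ and $\alpha=o(\lambda)$. For fixed $\eps>0$, Lemma~\ref{lem-count} bounds the expected number of $\varnothing$-cores with $t\le s$ vertices and a given excess $k\ge\lambda t+\eps k_*$ by $\e^{O(k_*)}\eta^{\eps k_*}$. Passing to the $2$-core does not increase $f$. So whp
\begin{equation}\label{eq-floor}
f(A)\ge-o(k_*)\qquad\text{for all }|A|\le s.
\end{equation}
By Lemma~\ref{lem-exp}(iii), whp every family of disjoint cycles has $o_n(n)$ members. Assume these two properties, and suppose that $W\le(1-\eps)k_*/\ell$. We extract a structure from $G_n$ and show that it is unlikely to exist.

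\emph{Step 1: decomposition into branches.} Fix a large integer $Q$. For $0\le j\le Q$, let $A_j$ be the $2$-core of the first $js/Q$ vertices in the ordering of Lemma~\ref{lem-mono}. These sets are nested. Each vertex deleted in forming a $2$-core lowers $f$ by at least $\lambda$. With \eqref{eq-floor} this gives
\[
|A_j|=js/Q-o(s),\qquad-o(k_*)\le f(A_j)\le W=o(k_*).
\]
We turn each component of $A_j\setminus A_{j-1}$ into a branch.
\begin{itemize}
\item A \emph{tree component} has an edge to $A_{j-1}$. Choose one as the root edge, and root the tree at its endpoint. All other edges to $A_{j-1}$ become leaves.
\item In any other component, called \emph{cyclic}, choose a depth-first spanning tree. The edges to $A_{j-1}$ become leaves. Each remaining edge joins a vertex to one of its ancestors, and becomes an \emph{inner leaf} at the descendant.
\end{itemize}
As $A_j$ has minimum degree at least two, every vertex receives a child. Adding a tree component to $A_{j-1}$ changes $f$ by $-x(B)$, and adding a cyclic one changes it by $1-x(B)$. There are $o_n(n)$ cyclic components. Hence layer $j$ has $k_*/Q+o(k_*)$ leaves.

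Let $\sigma_j$ be the number of inner leaves in layer $j$. Apply \eqref{eq-floor} to the union of $A_{j-1}$ with sets of maximal gain. This gives
\[
\sum_{\rm tree}(\ov+\hat x)=o(k_*),\qquad\sum_{\rm cyclic}\ov\le\sigma_j+o(k_*).
\]
The sums $\sum_{\rm tree}(-x)$ and $\sum_{\rm cyclic}(1-x)$ are each at least $-o(k_*)$ by \eqref{eq-floor}, and they add up to $o(k_*)$. So each is $o(k_*)$, and \eqref{eq-balance} yields
\begin{equation}\label{eq-def}
\sum_{\rm tree}(\df+\hat x)=o(k_*),\qquad\sum_{\rm cyclic}\df\le2\sigma_j+o(k_*).
\end{equation}

\emph{Step 2: the first moment.} We sum the probabilities of all structures with the properties found in Step 1. Each edge contributes $1/N$, up to a total factor $(1-\alpha)^{-O(s)}=\e^{o(k_*)}$. Fix large $L$ and $L'$. By \eqref{eq-def}, at the cost of a factor $\e^{o(k_*)}$ we may insert the factors $\e^{-L'(\df+\hat x)}$ for each tree component, $\e^{-L\df}$ for each cyclic component, and $\e^{2L}$ for each inner leaf.

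Given the earlier layers, $A_{j-1}$ has at most $(r-2)js/Q$ free half-edges. An inner leaf has at most $r|A_j\setminus A_{j-1}|\le4(r-2)s/Q$ possible ends. So the sum over the end of one leaf contributes at most
\[
\frac{(r-2)s}N\,a_j=\frac{u\eta}{r-2}\,a_j,\qquad a_j=\frac{j+4\e^{2L}}Q .
\]
A vertex with $d$ children selects their half-edges in $\binom md\le m(r-2)^{d-1}/d!$ ways, and the order of the half-edges gives the plane order. At the root of a cyclic component this bound must be multiplied by $3$. For a child that is a vertex, the at most $N$ choices of its half-edge cancel the factor $1/N$. The root edge of a tree component contributes at most $(r-2)s$, and the root of a cyclic component at most $n$. Since $\sum_v(d_v-1)=b-1$, a component of shape $B$ contributes at most
\[
s\,a_j^b\,\eta^{x(B)}w_u(B)\e^{-L'(\df+\hat x)}\qquad\text{or}\qquad3n\,a_j^b\,\eta^{x(B)}w_u(B)\e^{-L\df},
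\]
according to its type.

The product of all factors $\eta^{x(B)}$ is at most $\eta^{-f(A_Q)}\le\e^{(1-\eps)k_*}$. The factors $a_j^b$ of layer $j$ multiply to $a_j^{k_*/Q}\e^{o(k_*)}$. After taking these out, we use Lemma~\ref{lem-sub}. The sum over unordered collections of tree components in one layer is at most $\exp(\eps_{L'}k_*)$. The sum over collections of $o_n(n)$ cyclic components is $\e^{o_n(n)}$. The total is at most
\[
\exp\Big(k_*\Big[1-\eps+\frac1Q\sum_{j=1}^Q\log a_j+Q\eps_{L'}+o(1)\Big]\Big).
\]
For fixed $L$, the average of $\log a_j$ tends to $-1$ as $Q\to\infty$. Choosing $L$, then $Q$, then $L'$ makes the bracket negative. So $W>(1-\eps)k_*/\ell$ whp.
\end{proof}

For case (c), note that $z_0\le z_1$, because $z(1-\log z)$ is increasing and at least $z(2-z)$ on $(0,1]$. Put
\begin{equation}\label{eq-profile}
\zeta=\frac{z_0}{z_1},\qquad s=\frac{z_1\lambda n}r,\qquad\rho(x)=\frac1{z_1\max\{x,\zeta\}}\quad(0\le x\le1).
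\end{equation}
The claim in (c) is that $W$ and $W^+$ are close to $\lambda s\zeta/2$.

\begin{proposition}[Lower bound in case (c)]\label{prop-lowc}
If $\lambda\to\infty$, then $\gamma_-\ge(2-o(1))\lambda^2z_0/r$.
\end{proposition}
\begin{proof}
For $\lambda\ge r^{0.8}$ use Proposition~\ref{prop-mf}. Otherwise $\alpha\to0$. The argument below uses only $\log m\le\lambda\ell$, and $z_0\to1$ as $\ell\to0$. So we may replace $\ell$ by its maximum with a small constant, and assume that $1-z_1$ is bounded away from zero.

Suppose that $W\le w$. Let $U_j$ consist of the first $js/Q$ vertices in the ordering of Lemma~\ref{lem-mono}. The numbers $y_j=\log\rho(j/Q)$ are nonincreasing and lie in $[0,\log(1/z_0)]$. Summation by parts gives
\[
\sum_{j=1}^Qy_j\big(e(U_j)-e(U_{j-1})\big)\ge\frac{\theta s}Q\sum_{j=1}^Qy_j-w\log(1/z_0).
\]
There are at most $(\e Qn/s)^s$ chains $(U_j)$. By \eqref{eq-mgf} and Markov's inequality,
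\[
\log\prob[W\le w]\le s\log\frac{\e Qn}s+\frac{rs^2}{n-s}\int_0^1(\rho(x)-1)x\,dx-\frac{\theta s}Q\sum_jy_j+w\log\frac1{z_0}.
\]
The first term is at most $s(\lambda\ell-\log z_1+O(1))$. The second equals $\lambda s(1-\zeta/2-z_1/2+o(1))$. For large $Q$ we have $Q^{-1}\sum_jy_j\ge-\log z_1+1-\zeta-\eps$, uniformly in $\zeta$. Since $\theta=\lambda+1$ and $\ell+\log z_1=z_1-1$,
\[
\log\prob[W\le w]\le-\lambda s\big(1-z_1/2-\zeta/2-\eps-o(1)\big)+w\log(1/z_0).
\]
By \eqref{eq-z}, $1-z_1/2-\zeta/2=(\zeta/2)\log(1/z_0)$, and this number is at least $(1-z_1)/2$. As $\eps$ is arbitrary, $W\ge(1-o(1))\lambda s\zeta/2$ whp.
\end{proof}

\subsection{Condition (2): upper bounds when $\ell\to\infty$}

In this subsection $\ell\to\infty$, and we are in one of four cases:
\begin{enumerate}
\item[(a)] $\lambda\to0$, and $u=v\lambda^2$ with a fixed $v>v_c$;
\item[(b)] $\lambda\to\lambda_0$ irrational, and $u>u_c(\lambda_0)$ is fixed;
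\item[(c)] $\lambda\to\infty$, and $u=v\lambda$ with a fixed $v>1/\e$;
\item[(d)] $\lambda\to\lambda_0\in(0,\infty)$, and $u$ is a sufficiently large constant.
\end{enumerate}
In the last three cases $r\to\infty$. The next lemma is proved in Appendix~\ref{apx}.

\begin{lemma}[Supercritical weights]\label{lem-super}
In cases (a) and (b) there are a constant $\xi>0$ and, eventually, a family $\mathcal F$ of branches with the following properties. All members have the same numbers $t_0$ of vertices and $b_0\ge2$ of leaves. All their sub-branches have flux at least $\xi$, and those with two or more leaves have flux at most $1-\xi$. Moreover, with $w_{\mathcal F}=\sum_{B\in\mathcal F}w_u(B)$:
\begin{enumerate}
\item[(a)] $b_0=\lceil\log^2\lambda\rceil$, all $d_v\le2$, and $w_{\mathcal F}\ge\lambda^{-20}$;
\item[(b)] $\mathcal F$ is fixed, and can be chosen with $w_{\mathcal F}/b_0$ as large as we wish.
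\end{enumerate}
\end{lemma}

A \emph{cheap extension} of $A$ is a nonempty set $X\subseteq A^c$ of size $O_n(1)$ such that $f(A\cup X)\le f(A)$ and every vertex of $X$ has degree at least two in $A\cup X$. The bound on $|X|$ comes from the constructions below and is locally uniform in $\lambda$.

\begin{lemma}[Cheap extensions]\label{lem-ext}
Fix $\Lambda>0$; in case (d), $u$ may depend on $\Lambda$. Fix a set $A$ of size $s\le n/2$ and condition on the graph induced on $A$. Suppose that $|\partial A|\ge pN$, where $p\ge\max\{u\eta/(r-2),\alpha/4\}$. Then the probability that $A$ has no cheap extension is at most
\[
3\exp\Big(-s\min\Big\{\frac r{100K^2},\ \Lambda\lambda\log\Big(2+\frac{r\alpha}{u_0\eta}\Big)\Big\}\Big),
\]
where $K=\max\{r^{1/4},2\log^2\lambda\}$.
\end{lemma}
\begin{proof}
\emph{Step 1: independent marks.} Take the half-edges outside $A$ that are joined to $A$, pair them uniformly among themselves, and call the new edges marked. This produces a configuration model $G'$ on $A^c$. Given $G'$, the marked edges form a uniform set of $\lfloor|\partial A|/2\rfloor$ edges. If $|\partial A|$ is odd, one half-edge stays unpaired, which affects only $O_n(1)$ neighborhoods.

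Let $T$ be a branch with $x(T)\ge0$ and an additional edge above its root. Call this edge and the leaves the \emph{ends} of $T$. Suppose that $G'$ contains a copy of $T$ in which all ends are marked edges. Every other edge of the copy is an original edge or stands for two edges into $A$. So the vertices of the copy form a cheap extension.

The absence of such a copy is a decreasing event in the marks. At the cost of a factor $2$, we may therefore mark the edges of $G'$ independently with probability $p$.

\emph{Step 2: a random branch.} In cases (a) and (b), let $y$ be the common flux of the members of $\mathcal F$. In cases (c) and (d), put $y=t_0=b_0=0$. We build a spine $v_1,v_2,\dots$, in which $v_{j-1}$ is a child of $v_j$, starting from $x_0=0$.
\begin{itemize}
\item If $x_{j-1}\ge\lambda$, then $v_j$ has no other child, and $x_j=x_{j-1}-\lambda$.
\item Otherwise $v_j$ is a \emph{junction}. It receives $a_j=\lceil\lambda-y-x_{j-1}\rceil\ge0$ \emph{direct} leaves. In cases (a) and (b) it also receives an independent \emph{side branch}, drawn from $\mathcal F$ in proportion to $w_u$. We put $x_j=x_{j-1}+y+a_j-\lambda$.
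\end{itemize}
Thus $x_j\in[0,1)$ is the flux at $v_j$, and it is not random. Let $n_j$ be the number of junctions among $v_1,\dots,v_j$. Put $\kappa=10\log(1/\lambda)$ in case (a), and $\kappa=1$ otherwise. Let $J$ be the first $j\ge1$ with $\ell x_j\le\kappa n_j$, and let $T$ be the branch rooted at $v_J$. Then $n_J\le\ell+1$, and
\begin{equation}\label{eq-stop}
\eta^{x_i}\le\e^{-\kappa n_i}\quad(0\le i<J),\qquad\eta^{-x_J}\le\e^{\kappa n_J}.
\end{equation}
Each junction, with its attachments and the spine up to the next junction, has at most $t_1=t_0+b_0+\lambda+1/\lambda+3$ nodes.

The branch $T$ has at most $K$ ends. In cases (b)--(d) it has $O(\log r)$ ends. In case (a) all $a_j$ vanish. If $m>\lambda^{-10}$, there are at most $(\ell+1)b_0+1\le r^{1/4}$ ends. If $m\le\lambda^{-10}$, then $x_j<\lambda$ implies $\ell x_j\le\kappa$, so $n_J=1$ and there are $b_0+1$ ends.

Let $R$ be the number of nodes of $T$. By Lemma~\ref{lem-exp}(iii), except with superexponentially small probability, at least $n/3$ vertices of $G'$ have a regular tree as their $3R$-neighborhood. Place the root of $T$ uniformly at one of them. Choose the root edge uniformly, and send the children of each vertex along uniformly chosen distinct further edges. Let $\mathbf S$ be the image of the set of ends. Non-backtracking steps preserve the uniform measure on directed edges. So each edge of $T$ is sent to any given directed edge with probability at most $3/N$.

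\emph{Step 3: overlaps.} Split the function $\phi$ of Proposition~\ref{prop-janson} as $\phi_1+\phi_2$, where $\phi_1$ is supported on singletons and $\phi_2$ on larger sets. Then $\|\phi_1\|^2\le6K^2/(pN)$. We first estimate $\|\phi_2\|$ at the density $p_1=u\eta/(r-2)$.

A set of two or more ends spans a branch $T'$. We root it at $v_J$ if the root edge is chosen, and at the last common ancestor of the chosen leaves otherwise. We sort these sets into classes. A class specifies whether the root edge is chosen, which direct leaves are chosen, and for each side branch one of the following:
\begin{itemize}
\item that none of its leaves is chosen;
\item that all its leaves are chosen;
\item its value in $\mathcal F$, and a nonempty proper subset of its leaves.
\end{itemize}
If all chosen ends lie in one side branch, we call the class \emph{local}, and we always specify the value of that side branch.

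Fix a class. Let $\pi$ be the probability of the specified values. Given these values, $T'$ has fixed numbers $t'$ and $b'$ of vertices and leaves, and its law is proportional to $w_u$. Let $w$ be the total weight of its possible values. Let $q$ be its number of junctions, with $q=1$ for a local class. For the numbers $d_v$ of children in $T'$,
\[
\prod_vm(m-1)\cdots(m-d_v+1)\ge2^{-q}m^{t'}(r-2)^{b'-1}.
\]
In case (a) this holds because $d_v\le2$. In the other cases it holds because $r\to\infty$, $d_v=O(\log r)$, and there are boundedly many branching vertices per junction.

An edge set $S$ determines the subtree of $G'$ that it spans, and this subtree can be rooted in at most $qt_1$ ways. Each rooting has $\prod_vd_v!$ plane orders, which cancels the factorials in $w_u$. If the root edge is not chosen, there are at most $r$ choices for the edge above the root of $T'$. Hence the contribution $\psi$ of the class to $\phi_2$ satisfies
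\[
\psi(S)\le\frac{3\pi qt_12^q\,u^{b'}}{Nw\,m^{t'}(r-2)^{b'-1}},
\]
with an additional factor $r$ if the root edge is not chosen. Since $\sum_S\psi(S)\le\pi$,
\begin{equation}\label{eq-class}
p_1n\|\psi\|^2\le\frac{3\pi^2qt_12^q}w\times
\begin{cases}\eta^{-x(T')}&\text{if the root edge is chosen,}\\ u\,\eta^{1-x(T')}&\text{otherwise.}\end{cases}
\end{equation}
We sum the square roots of these bounds, by the triangle inequality.

In cases (a) and (b), every part of a side branch has weight at least
\[
w_{\min}=\min\{1,u\}^{b_0}\min_{B\in\mathcal F}\prod_v\frac1{d_v!}.
\]
We have $4^{b_0}\eta^\xi/w_{\min}\le\e^{-\xi\ell/2}$. In case (a) this holds because $\log(4^{b_0}/w_{\min})=O(|\log\lambda|^3)$ and $\ell\ge\lambda^{-1}\log2$. A local class has $x(T')\le1-\xi$. There are at most $\ell+1$ side branches, so the local classes contribute $o(1)$ to $\sqrt{p_1n}\,\|\phi_2\|$.

In any other class, $T'$ meets the spine in a segment $v_i,\dots,v_j$. Here $v_i$ is a junction. If the root edge is chosen then $j=J$, and otherwise $v_j$ is a junction. The flux $x(T')$ equals $x_j-x_{i-1}$ minus the fluxes of the direct leaves and of the sub-branches of side branches that were removed along the segment. By \eqref{eq-stop},
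\[
\eta^{1-x_j+x_{i-1}}\le\e^{-\kappa n_{i-1}},\qquad\text{and}\qquad\eta^{x_{i-1}-x_J}\le\e^{\kappa q}\quad\text{if }j=J.
\]
For a given segment, the remaining sum factorizes over its $q$ junctions. Each factor is at most $\chi=\chi_1\chi_2$. The direct leaves and the junction itself give
\[
\chi_1=\max_{a}\sum_{k=0}^a\binom ak\Big(\frac{2(k+2)!\,\eta^{a-k}}{u^k}\Big)^{1/2}
\le\max_a\sqrt2\,(a+2)\Big(\frac{a!}{u^a}\Big)^{1/2}\e^{\sqrt{au\eta}},
\]
where $a$ ranges over the values $a_j$. The side branch gives $\chi_2=w_{\mathcal F}^{-1/2}+\e^{-\xi\ell/4}$ in cases (a) and (b), and $\chi_2=1$ otherwise. We now sum over $n_{i-1}\ge0$ and $q\ge1$. If $\e^\kappa\chi^2\le1/4$, we obtain, with an absolute constant $C$,
\[
p_1n\|\phi_2\|^2\le C(1+u)t_1\e^\kappa\chi^2+o(1).
\]
The term $o(1)$ occurs only in cases (a) and (b).

\emph{Step 4: the four cases.} In case (a), $\chi^2=O(\lambda^{20})$, $\e^\kappa=\lambda^{-10}$ and $t_1\le\lambda^{-2}$. In case (b), $\chi_1=O(1)$ and $t_1=O(b_0)$, with constants independent of $\mathcal F$. In case (c), $a_j=\lambda+O(1)$, so $\chi^2\le(\e v)^{-\lambda+o(\lambda)}$. In these three cases we can therefore achieve
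\begin{equation}\label{eq-delta}
\lambda p_1n\|\phi_2\|^2\le\delta
\end{equation}
for any prescribed $\delta>0$. In case (d) we have $1\le a_j\le\lambda+1$. There we run Step 3 with a constant $u_1$ in place of $u$, so large that $\e\chi^2\le1/4$. This gives \eqref{eq-delta} with $p_1=u_1\eta/(r-2)$ and some constant $\delta$.

Raising the density from $p_1$ to $p$ multiplies $\|\phi_2\|^2$ by at most $(p_1/p)^2$. So at density $p$,
\[
\frac1{2\|\phi\|^2}\ge s\min\Big\{\frac r{96K^2},\frac{\lambda p}{16\delta p_1}\Big\}.
\]
Put $D=r\alpha/(u_0\eta)$. Then $p/p_1\ge\max\{1,cD\}$ for a constant $c>0$. Hence $p/(16\delta p_1)\ge\Lambda\log(2+D)$ for small $\delta$ in cases (a)--(c). In case (d) the same holds for large $u$, because $D\ge u/u_0$. Proposition~\ref{prop-janson} completes the proof.
\end{proof}

\begin{proposition}[Upper bound when $\ell\to\infty$]\label{prop-up}
In cases (a)--(d),
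\[
\gamma_+\le(4+o(1))\frac{r\lambda u\eta}{(r-2)^2\ell}.
\]
\end{proposition}
\begin{proof}
Fix $0<\eps<1/4$, and take $\alpha_1$ from Lemma~\ref{lem-exp}(ii). Put
\[
s_*=\frac{ru\eta n}{(1-\eps)(r-2)^2},\qquad s_0=\frac{\lambda s_*}{\theta\ell^2},\qquad A_0=[s_0].
\]
For $s\ge s_0$ put
\[
\eta_s=\eta\min\{1,s/s_*\},\qquad\lambda_s=\frac{\log m}{\log(1/\eta_s)}\le\lambda .
\]
Since $\log(s_*/s_0)=O(\log\ell)$, we have $\lambda_s\sim\lambda$ uniformly in $s$. Call an $A_0$-core of size $s$ \emph{good} if its excess is at least $\sum_{i=s_0}^{s-1}\lambda_i-\sqrt n$.

We claim that whp every good set of size $s<n$ has a cheap extension for the parameter $\lambda_s$. Put $D=r\alpha/(u_0\eta_s)$. If $11r\alpha\le u_0$, then Lemma~\ref{lem-count} and $m=\eta_i^{-\lambda_i}$ bound the expected number of good sets of size $s$ by
\begin{equation}\label{eq-entropy}
\e^{3\lambda s+o_n(n)}\prod_{i=s_0}^{s-1}\Big(\frac{11Ds}i\Big)^{\lambda_i}\le\exp\big(11\lambda s\log(2+D)\big).
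\end{equation}
For $\alpha\le\alpha_1$ we need only consider sets with $|\partial A|\ge pN$, where $p=(1-\eps)(r-2)\alpha/r\ge u\eta_s/(r-2)$. Lemma~\ref{lem-ext} holds along every sequence, so it applies uniformly to the parameters $\lambda_s$. We take $\Lambda=13$. A union bound then proves the claim for all $s\le\alpha_1n$ for which \eqref{eq-entropy} is valid and $r/K^2\gg\lambda\log(2+D)$.

\emph{Large degree: $m>\lambda^{-10}$.} Here $r\to\infty$, $r/K^2=\sqrt r$ and $\lambda\log(2+D)=O(\log^2r)$. If $11r\alpha>u_0$, then $D>\e^\ell/11$ and
\[
\log\binom ns\le s\log(11\e r/u_0)\le3\lambda\ell s.
\]
So the final bound in \eqref{eq-entropy} still holds. This covers all $\alpha\le\alpha_1$. For $\alpha>\alpha_1$, Lemma~\ref{lem-exp}(i) gives a vertex outside $A$ with at least $\alpha_1r/30\ge\theta$ neighbors in $A$. This vertex is a cheap extension.

\emph{Small degree: $m\le\lambda^{-10}$.} Here $\lambda\to0$. If $D\le\lambda^{-30}$, then $11r\alpha\le u_0$, $\alpha\le\alpha_1$ and $r/K^2\gg\lambda\log(2+D)$, so the union bound applies.

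Let $D>\lambda^{-30}$. Then $s>s_*$ and $\lambda_s=\lambda$. Explore $d=\lfloor1/(2\lambda)\rfloor$ generations of vertices outward from $A$. Suppose that the exploration meets itself, or that two of the half-edges left at its end are paired. Then at most $2d$ vertices, each of degree at least two, add more edges than vertices to $A$. They form a cheap extension. So if $A$ has no cheap extension, then $F=|\partial A|m^d$ half-edges are left and no two of them are paired. For $\alpha>\alpha_1$ this is impossible, since $F>r|A^c|$ by Lemma~\ref{lem-exp}(i). For $\alpha\le\alpha_1$ its probability is at most
\[
\exp\Big(-\frac{F(F-1)}{2N}\Big)\le\exp\Big(-\frac{sDu_0}{40m^2}\Big)\le\exp(-s\lambda^{-7}).
\]
As $\binom ns\le\exp(s\lambda^{-2})$, the claim follows.

Now let $A$ be arbitrary, and let $B$ minimize $f$ among the subsets of $A$. Then $f(B)\le0$, and every vertex of $B$ has degree at least $\theta>1$ in $B$. So $B\cup A_0$ is good. Starting from $B$, add $A_0$, and then add cheap extensions one after another. An extension $X$ at size $s$ raises the excess by at least $\lambda_s|X|$. Since $\lambda_s$ is monotone and $|X|=O_n(1)$, the total shortfall relative to $\sum_i\lambda_i$ is $O_n(1)$. So the sets stay good until they reach $[n]$.

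We have $\lambda-\lambda_i\le(\lambda/\ell)\log^+(s_*/i)$. Hence every set $U$ on this path satisfies
\[
f(U)-f(B)\le\theta s_0+\sum_{i\ge s_0}(\lambda-\lambda_i)+O_n(1)\le(1+o(1))\frac{\lambda s_*}\ell .
\]
By \eqref{eq-sub} and the choice of $B$, $f(A\cup U)-f(A)\le f(U)-f(B)$. So $W^+\le(1+o(1))\lambda s_*/\ell$. Finally let $\eps\downarrow0$.
\end{proof}

\subsection{Condition (2): upper bound when $\lambda$ is of order $\log r$}

\begin{proposition}\label{prop-mid}
If $\lambda\to\infty$ and $\ell$ has a limit in $(0,\infty)$, then $\gamma_+\le(2+o(1))\lambda^2z_0/r$.
\end{proposition}
\begin{proof}
We use the notation \eqref{eq-profile} and fix a small $\eps>0$. For a set $A$ we write $|A|=z\lambda n/r$.

\emph{Step 1: large sets grow for free.} We show that whp every $A\ne[n]$ with $|A|\ge(1+\eps)s$ has an outside vertex with at least $\theta$ neighbors in $A$. For $z\ge2$ this follows from Lemma~\ref{lem-exp}(i).

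For $z\le2$, the outside half-edges joined to $A$ form a uniform set of size $|\partial A|$. By Lemma~\ref{lem-exp}(ii), at the cost of a factor $2$ we may instead select them independently with probability $p=(1+\eps/2)z_1\lambda/r$. We have
\[
\prob[\mathrm{Bin}(r,p)\ge\theta]\ge\exp\big(-\lambda I((1+\eps/2)z_1)-o(\lambda)\big)\ge r^{c-1}
\]
for some $c>0$. So a given set fails with probability at most $2\exp(-nr^{c-1}/2)$. There are only $\exp(O(nr^{-1}\log^2r))$ such sets.

\emph{Step 2: small sets.} If $z\le3z_1/2$, then \eqref{eq-chernoff} gives $\prob[f(A)\le0]\le\exp(-\theta|A|I(0.6z))$. Moreover,
\[
\theta I(0.6z)\ge\lambda I(0.9z_1)+\log(1/z)-1,\qquad\log(\e n/|A|)\le\lambda\ell+\log(1/z)+2.
\]
Since $I(0.9z_1)-\ell$ is bounded away from zero, a union bound applies to all such sets with $|A|\ge\sqrt n$. So whp $f(A)\ge-o_n(n)$ for all $|A|\le3s/2$.

\emph{Step 3: a second moment.} Put $\rho_j=\rho(j/s)$. For a multigraph on $[s]$ with edge multiplicities $X_{ij}$, and for $S\subseteq[s]$, let
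\[
Y^S=\prod_{i<j,\ i,j\in S}\rho_j^{X_{ij}}\,\e^{-(\rho_j-1)r/n},\qquad Y=Y^{[s]}.
\]
Let $\mathcal E$ be the set of simple graphs on $[s]$ with maximum degree at most $\sqrt r$ and at most $2\lambda s$ edges such that
\[
f([j])\le\lambda s(\zeta/2+\eps)\quad\text{for all }j,\qquad\log Y^S\le\lambda\ell|S|+\eps\lambda s\quad\text{for all }S.
\]
Each sequence $\mathbf v$ of $s$ distinct vertices induces a multigraph on $[s]$. Let $Z$ be the average of $Y1_{\mathcal E}$ over all $\mathbf v$.

Let $\tilde\prob$ be the law under which the pairs $i<j$ are edges independently with probabilities $\rho_jr/n$. Under $\tilde\prob$, vertex $xs$ has on average $\lambda\min\{1,x/\zeta\}$ earlier neighbors. So the mean of $f([j])$ is at most $\lambda s(\zeta/2+o(1))$. Since $\rho$ is nonincreasing, the mean of $\log Y^S$ for $|S|=xs$ is largest for the initial segment. There it equals
\[
\lambda s\int_0^x\min\{1,y/\zeta\}\,I(z_1\max\{y,\zeta\})\,dy+o_n(n).
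\]
By \eqref{eq-z}, the integral equals $\ell$ at $x=1$. The integrand is first below $\ell$ and then at least $\ell$, so the integral is at most $\ell x$ for all $x\le1$.

The $\rho_j$ are bounded. By Bernstein's inequality, the conditions in $\mathcal E$ other than the degree bound fail with total probability at most $2^{s+1}\e^{-c\lambda s}$, where $c=c(\eps)>0$. The degree bound has probability at least $2^{-s}$, by the inequalities of Markov and Harris. Hence $\tilde\prob[\mathcal E]\ge\e^{-o(\lambda s)}$.

In the configuration model, $\mathbf v$ induces a given graph in $\mathcal E$ with $k$ edges with probability at least
\[
(r-\sqrt r)^{2k}N^{-k}\prod_{i<rs}\Big(1-\frac i{N-2rs}\Big)\ge\Big(\frac rn\Big)^k\exp\Big(-\frac{rs^2}{2n}-o(\lambda s)\Big).
\]
Multiplying by $Y$ and summing gives $\expec Z\ge\e^{-o(\lambda s)}\tilde\prob[\mathcal E]\ge\e^{-o(\lambda s)}$.

For two sequences $\mathbf v$ and $\mathbf v'$, let $S$ be the set of positions of $\mathbf v$ whose vertices occur in $\mathbf v'$. The products $Y_{\mathbf v}/Y^S_{\mathbf v}$ and $Y_{\mathbf v'}$ involve disjoint sets of pairs. By \eqref{eq-mgf}, their product has mean at most $\e^{o(\lambda s)}$. On $\mathcal E$ we have $Y_{\mathbf v}^S\le m^{|S|}\e^{\eps\lambda s}$. Averaging over $\mathbf v'$ gives
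\[
\expec Z^2\le(1+\alpha m)^s\,\e^{(\eps+o(1))\lambda s}=\e^{(\eps+o(1))\lambda s}.
\]
Therefore $\prob[Z>0]\ge\e^{-2\eps\lambda s}$.

\emph{Step 4: conclusion.} Encode the pairing by a uniform permutation of the half-edges. On the event $Z>0$, the edges of a sequence in $\mathcal E$ occupy at most $4\lambda s$ positions. Changing $t$ of these positions raises $f$ on each initial segment by at most $t$. Apply Proposition~\ref{prop-tal} with $t=12\sqrt\eps\,\lambda s$. It shows that whp some sequence of length $s$ has $f\le\lambda s(\zeta/2+13\sqrt\eps)$ on all initial segments. Append $\eps s$ arbitrary vertices to it, at a cost of at most $\eps\theta s$.

If $|A|<(1+\eps)s$, add this sequence to $A$. By \eqref{eq-sub} and Step 2, $f(A\cup U)-f(A)\le f(U)+o_n(n)$ for each initial segment $U$. From size $(1+\eps)s$ on, Step 1 leads to $[n]$ without increasing $f$. Hence $W^+\le\lambda s(\zeta/2+15\sqrt\eps)$ whp.
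\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm-order}]
The lower bound is Proposition~\ref{prop-low}. If the upper bound failed, then $\gamma_+/\gamma\to\infty$ along a sequence on which $\lambda$ and $\ell$ converge in $[0,\infty]$. If $\ell$ is bounded, then $\lambda$ is bounded away from zero and $\gamma$ has the order of $\theta^2/r$. This contradicts Proposition~\ref{prop-mf}. If $\ell\to\infty$, then case (a), (c) or (d) of Proposition~\ref{prop-up} applies with $u=O(u_0)$ and gives $\gamma_+=O(\gamma)$. The statement on $\tau_\boxplus$ follows from Proposition~\ref{prop-time}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
For (a) and (b), let $v\to v_c$, respectively $u\to u_c(\lambda_0)$, in Propositions~\ref{prop-lowab} and~\ref{prop-up}. The same propositions and Theorem~\ref{thm-order} exclude $u_c(\lambda_0)=\infty$ and $u_c(\lambda_0)=0$.

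In (c), the lower bound is Proposition~\ref{prop-lowc}. For the upper bound we may assume that $\ell$ converges in $[0,\infty]$. If $\ell\to0$, then $z_0\to1$ and Proposition~\ref{prop-mf} applies. A positive finite limit is covered by Proposition~\ref{prop-mid}. If $\ell\to\infty$, then $z_1\sim\eta/\e$ and $z_0\sim2\eta/(\e\ell)$. We conclude by letting $v\downarrow1/\e$ in Proposition~\ref{prop-up}.
\end{proof}

\appendix
\section{Weighted branches}\label{apx}

For $\omega>0$, the function $G_\omega(x)=\omega J_1(\omega x)/x$ has Laplace transform $\sqrt{z^2+\omega^2}-z$. Hence, as noted in \cite{CDDS},
\begin{equation}\label{eq-bessel}
G_\omega'=-\tfrac12\,G_\omega*G_\omega,\qquad G_\omega(0)=\omega^2/2,
\end{equation}
where $*$ is convolution on the half-line. By Gronwall's inequality, a continuous solution of this equation is determined by its value at $0$. The function $G_\omega$ is positive on $[0,1]$ exactly when $\omega$ is below the first positive zero of $J_1$. Since $(\omega J_1(\omega))'=\omega J_0(\omega)$, the largest value of $G_\omega(1)$ in this range is $v_c$, attained at $\omega=j_0$.

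\begin{proof}[Proof of Lemma~\ref{lem-sub}]
\emph{Case (a).} Let $g=G_{j_0}$ on $[0,1]$, and $g=0$ elsewhere. By \eqref{eq-bessel}, $g(x)=v_c+\frac12\int_x^1g*g$ on $[0,1]$. Below, $C$ denotes absolute constants. We fix a small $\eps>0$ and then a large $L$.

Consider the branches in which every path from the root contains fewer than $k$ vertices with two or more children. Let $\mu_k$ be the image under $\hat x$ of the weights $w_u\e^{-L\df}$ on these branches, with $\mu_0=0$. We show by induction that
\begin{equation}\label{eq-ind}
\mu_k(\{0\})\le\eps\lambda,\qquad\mu_k\big((x-\lambda,x]\cap(0,1]\big)\le\lambda^2g(x)\quad(0<x\le1).
\end{equation}
Assume \eqref{eq-ind}, and let $\nu=\delta_{-\lambda}*\sum_{d\ge2}\mu_k^{*d}/d!$. The terms with $d\ge3$ have total mass $O(\lambda^3)$. Comparing with Riemann sums, uniformly over intervals $E$ and over $k$,
\[
\nu(E)\le\lambda^2\Big(\frac12\int_Eg*g+C\eps+o(1)\Big).
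\]
In particular, $\int_{y>1}\e^{-L(y-1)}\,d\nu\le\lambda^2(C/L+C\eps+o(1))$.

A branch counted by $\mu_{k+1}$ is a chain of vertices with one child, placed above a leaf or above a vertex with several children. Given this base, at most one length of the chain puts $\hat x$ in $(x-\lambda,x]\cap(0,1]$. The mass of this interval is therefore at most
\[
u+\nu((x-\lambda,1])+\int_{y>1}\e^{-L(y-1)}\,d\nu\le\lambda^2\big(g(x)-(v_c-v)+C\eps+C/L+o(1)\big).
\]
This is at most $\lambda^2g(x)$. Once $\hat x=0$, each further vertex of the chain adds $\lambda$ to $\df$. Hence
\[
\mu_{k+1}(\{0\})\le\frac{u+\nu(\mathbb R)}{1-\e^{-L\lambda}}\le\frac{C\lambda}L\le\eps\lambda .
\]
This proves \eqref{eq-ind}. The last display and \eqref{eq-ind} also give $\int\e^{-Lx}\,d\mu_k\le C\lambda/L$. Letting $k\to\infty$ proves both assertions.

\emph{Case (b).} Admissible branches have $t\le b/\lambda_0$. So for a small $\eps>0$, the weights $w_{u+\eps}(B)\e^{\eps t}$ are summable over them. Their image $\mu$ under the flux satisfies
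\[
\mu=(u+\eps)\delta_1+1_{(0,1]}\,\nu,\qquad\nu=\e^\eps\,\delta_{-\lambda_0}*\sum_{d\ge0}\frac{\mu^{*d}}{d!}.
\]
The measure $\nu$ is finite. It has no atom at $0$ or $1$, because $\lambda_0$ is irrational. So for large $L$,
\[
\int_{y\notin(0,1)}\e^{-L\operatorname{dist}(y,[0,1])}\,d\nu\le\eps .
\]
Now let $\mu_k$ be the image under $\hat x$ of $w_u\e^{-L\df}$ on the branches of height at most $k$, so that $\mu_0=u\delta_1$. Suppose that $\mu_k\le\mu+\eps\delta_0$. At the next height, the weighted distribution of $y$ at the root, before the penalty at the root, is then at most $\nu$. Its part outside $(0,1)$ is sent to $\{0,1\}$ and has penalized mass at most $\eps$. So $\mu_{k+1}\le\mu+\eps\delta_0$, and the first sum is finite. Since $|y-\hat x|+\hat x=|y|$ at the root, the second sum is at most $\int\e^{-L|y|}\,d\nu$. This tends to zero as $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-super}]
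\emph{Case (b).} Since $u>u_c(\lambda_0)$, the total weight of the $\lambda_0$-admissible branches with $b$ leaves grows exponentially along a subsequence of $b$. Given $b$, the number of vertices takes at most $1+1/\lambda_0$ values. This gives a finite family with $w_{\mathcal F}/b_0$ as large as we wish. By irrationality, all sub-branches other than leaves have flux strictly between $0$ and $1$. The margin $\xi$ therefore exists for $\lambda$ near $\lambda_0$.

\emph{Case (a).} Take a plane binary tree with $b$ leaves, and give each of its $2b-1$ nodes a nonnegative length. The \emph{inflow} of a leaf is $1$, and the inflow of any other node is the sum of the outflows of its children. The \emph{outflow} of a node is its inflow minus its length. The lengths for which all inflows and outflows lie in $[0,1]$ form a convex polytope. Let $V_b$ be $2^{1-b}$ times the total volume of these polytopes, and let $g_b$ be the corresponding density of the outflow of the root. Then $V_b=\int_0^1g_b$, and on $[0,1]$,
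\[
g_1=1,\qquad g_b(x)=\frac12\sum_{i+j=b}\int_x^1g_i*g_j .
\]

Put $V_b'=\int_{1/4}^{1/2}g_b\le V_b$. The recursion gives $V'_{i+j}\ge V_i'V_j'/8$. Since $g_b$ is nonincreasing, it also gives $V'_{b+1}\ge V_b/32$. By Fekete's lemma, $V_b^{1/b}$ has a limit. Suppose that $\sum_b\tilde v^bV_b<\infty$ for some $\tilde v>0$. Then $g=\sum_b\tilde v^bg_b$ is a positive continuous solution of $g(x)=\tilde v+\frac12\int_x^1g*g$. So $g=G_\omega$ for some $\omega$, and $\tilde v=g(1)\le v_c$. Hence $\lim_bV_b^{1/b}\ge1/v_c$.

Now let $b=\lceil\log^2\lambda\rceil$, and fix $\eps>0$ with $(1-\eps)^2v>v_c$. Each polytope contains the point with length $2/3$ at the leaves and $1/3$ elsewhere. Contract the polytope toward this point by the factor $1-\eps$. Afterwards all lengths and outflows are at least $\eps/3$, and the inflows of the binary nodes are at most $1-\eps/3$.

Round each length up to a multiple $i\lambda$ of $\lambda$. This changes each flow by at most $2b\lambda=o(1)$. Insert $i$ vertices with one child above each leaf, and $i-1$ above each binary node. The result is a branch with the required margin $\xi=\eps/4$ and with weight $u^b2^{1-b}$. Each such branch arises from a set of lengths of volume at most $\lambda^{2b-1}$. So their total weight is at least
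\[
\lambda v^b(1-\eps)^{2b}V_b\ge\lambda\e^{cb}
\]
for a constant $c>0$. The number of vertices takes at most $1+1/\lambda$ values, and one of them carries weight at least $\lambda^{-20}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} O.~Angel and B.~Kolesnik.
Large deviations for subcritical bootstrap percolation on the random graph.
arXiv:1705.06815, (2017).

\bibitem{BS} D.~Bienstock and P.~Seymour.
Monotonicity in graph searching.
{\em Journal of Algorithms}, {\bf 12}:239--245, (1991).

\bibitem{CHK} V.H.~Can, R.~van der Hofstad and T.~Kumagai.
Glauber dynamics for Ising models on random regular graphs: cut-off and metastability.
arXiv:1912.07798, (2019).

\bibitem{CGOV} M.~Cassandro, A.~Galves, E.~Olivieri and M.E.~Vares.
Metastable behavior of stochastic dynamics: a pathwise approach.
{\em Journal of Statistical Physics}, {\bf 35}:603--634, (1984).

\bibitem{CDDS} X.~Chen, V.~Dagard, B.~Derrida and Z.~Shi.
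The critical behaviors and the scaling functions of a coalescence equation.
arXiv:2001.00853, (2020).

\bibitem{DR} B.~Derrida and M.~Retaux.
The depinning transition in presence of disorder: a toy model.
{\em Journal of Statistical Physics}, {\bf 156}:268--290, (2014).

\bibitem{Dom} S.~Dommers.
Metastability of the Ising model on random regular graphs at zero temperature.
{\em Probability Theory and Related Fields}, {\bf 167}:305--324, (2017). arXiv:1411.6802.

\bibitem{DHJN} S.~Dommers, F.~den Hollander, O.~Jovanovski and F.R.~Nardi.
Metastability for Glauber dynamics on random graphs.
{\em The Annals of Applied Probability}, {\bf 27}:2130--2158, (2017).

\bibitem{FKR} U.~Feige, M.~Krivelevich and D.~Reichman.
Contagious sets in random graphs.
{\em The Annals of Applied Probability}, {\bf 27}:2675--2697, (2017).

\bibitem{Fri} J.~Friedman.
A proof of Alon's second eigenvalue conjecture and related problems.
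{\em Memoirs of the American Mathematical Society}, {\bf 195}(910), (2008).

\bibitem{GS} A.~Guggiola and G.~Semerjian.
Minimal contagious sets in random regular graphs.
{\em Journal of Statistical Physics}, {\bf 158}:300--358, (2015).

\bibitem{Jac} V.~Jacquier.
Estimate of the exit time for the long range Ising model on random regular graphs.
arXiv:2509.02188, (2025).

\bibitem{Jan} S.~Janson.
Poisson approximation for large deviations.
{\em Random Structures and Algorithms}, {\bf 1}:221--229, (1990).

\bibitem{MNOS} F.~Manzo, F.R.~Nardi, E.~Olivieri and E.~Scoppola.
On the essential features of metastability: tunnelling time and critical configurations.
{\em Journal of Statistical Physics}, {\bf 115}:591--642, (2004).

\bibitem{NS} E.J.~Neves and R.H.~Schonmann.
Critical droplets and metastability for a Glauber dynamics at very low temperatures.
{\em Communications in Mathematical Physics}, {\bf 137}:209--230, (1991).

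\bibitem{Tal} M.~Talagrand.
Concentration of measure and isoperimetric inequalities in product spaces.
{\em Publications Math\'ematiques de l'IH\'ES}, {\bf 81}:73--205, (1995).

\end{thebibliography}
\end{document}
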